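\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Cr}{\bar{\mathcal{C}}}
\newcommand{\Xr}{\overline{\mathcal{X}}}
\newcommand{\Wr}{\overline{W}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CE}{\mathrm{CE}}
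\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ind}{\overline{\mathrm{Ind}}}
\newcommand{\Hf}{\mathrm{Hilb}^{free}_{1,n}}
\newcommand{\Ht}{\widetilde{\mathrm{Hilb}}{}^{free}_{1,n}}
\newcommand{\bst}{\mathbin{\bar{\star}}}

\title{Crossing changes, JM elements and knot homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky attach to a braid $\beta$ a two-periodic complex
$\bbS_\beta$ on the free nested Hilbert scheme. They prove that multiplying
$\beta$ by Jucys--Murphy elements changes the hypercohomology of $\bbS_\beta$
in the same way as tensoring with a line bundle. We give a short direct proof,
at the level of complexes. It compares two braid words that differ only in the
signs of their crossings, and it needs neither the affine braid group nor
convolution on framed spaces.
\end{abstract}

\maketitle
\tableofcontents

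\section{Introduction}

This note is about the triply graded link homology of Oblomkov and Rozansky
\cite{OR16}. In \cite{OR17} they determined how this homology responds to the
insertion of a full twist and, more generally, of Jucys--Murphy elements. Our
purpose is to derive their result directly from the definitions.

We follow the conventions of \cite{OR17}. Let $V=\CC^n$ and $G=GL_n$. Let
$T\subset B\subset G$ be the diagonal and the upper triangular subgroups, let
$\frb=\mathrm{Lie}(B)$, and let $\frn=[\frb,\frb]$. The variety
\[
\Ht=\{(X,Y,v)\in\frb\times\frn\times V \mid \CC\langle X,Y\rangle v=V\}
\]
is a principal $B$-bundle over the free nested Hilbert scheme $\Hf$. The torus
$T_{sc}=\CC^*\times\CC^*$ rescales $X$ and $Y$ and fixes $v$.\footnote{If one
gives $v$ a non-zero $T_{sc}$-weight, the proof below is unchanged, and the
isomorphisms acquire the overall grading shift coming from this weight.}
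Write $\calB$ for the dual of the vector bundle on $\Hf$ associated with $V$.

For a braid $\beta\in\Br_n$, the paper \cite{OR16} defines an object
$\bbS_\beta$ of $D^{per}_{T_{sc}}(\Hf)$, the derived category of two-periodic
complexes of $T_{sc}$-equivariant quasi-coherent sheaves. After a shift of
gradings, the hypercohomology groups
\[
\bbH^k(\bbS_\beta):=\bbH(\bbS_\beta\otimes\Lambda^k\calB)
\]
form the homology of the closure of $\beta$.

\subsection{Jucys--Murphy elements}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $\Br_n$. The
Jucys--Murphy (JM) elements are
\[
\delta_i=(\sigma_i\sigma_{i+1}\cdots\sigma_{n-1})
(\sigma_{n-1}\cdots\sigma_{i+1}\sigma_i)\quad(1\le i<n),\qquad \delta_n=1.
\]
We write characters of $B$ additively and put $\chi_i(b)=b_{ii}$. A character
$\lambda$ defines a one-dimensional representation $\CC_\lambda$ and a line
bundle $\calL_\lambda$ on $\Hf$. We abbreviate $\calL_i=\calL_{\chi_i}$.

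\begin{theorem}\label{thm:main}
Let $\beta\in\Br_n$ and $r_1,\dots,r_n\in\ZZ$. Put
$\delta=\prod_i\delta_i^{r_i}$ and
$\calL_\delta=\bigotimes_i\calL_i^{\otimes r_i}$. Then
\[
\bbS_{\beta\cdot\delta}\cong\bbS_\beta\otimes\calL_\delta
\quad\text{in } D^{per}_{T_{sc}}(\Hf).
\]
Consequently, for every $k$ there is an isomorphism of doubly graded spaces
\[
\bbH^k(\bbS_{\beta\cdot\delta})\cong\bbH^k(\bbS_\beta\otimes\calL_\delta).
\]
\end{theorem}

The last formula is the main result of \cite[\S1.1]{OR17}. The full twist is
the case $r_1=\dots=r_n=1$.

\subsection{Crossing changes}

The braids $\beta\delta_i$ and $\beta$ are represented by the words
\[
\beta\,(\sigma_i\cdots\sigma_{n-1})\,(\sigma_{n-1}\cdots\sigma_i)
\qquad\text{and}\qquad
\beta\,(\sigma_i\cdots\sigma_{n-1})\,(\sigma_{n-1}^{-1}\cdots\sigma_i^{-1}).
\]
In \cite{OR16} a negative crossing is defined as a positive crossing twisted by
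two characters. Hence these two words give the same complex, except for torus
weights. Along the last bracket the characters cancel in pairs, and only
$\chi_n$ and $-\chi_i$ remain. The character $-\chi_i$ gives the line bundle
$\calL_i^{-1}$. The character $\chi_n$ is removed by multiplying by one
coordinate of the cyclic vector.

\subsection{Earlier work}

The link between JM elements and tautological line bundles was also predicted,
in the setting of Soergel bimodules, in \cite{GNR16}. The proof in \cite{OR17},
surveyed in \cite{O19}, has two stages. It first extends the braid group action
to the affine braid group. This stage uses a larger, non-reduced space, a result
on twists of the unit object \cite[Proposition 9.1]{OR16}, and the
multiplicativity of induction. It then passes to a second convolution algebra,
on framed spaces, and uses the fact that restriction to these spaces respects
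convolution \cite[Lemma 12.3]{OR16}.

We use none of these statements. Our only input is the construction of
$\bbS_\beta$, including its independence of the word chosen for $\beta$, which
is needed to state the theorem. We do not reprove the results of \cite{OR17} on
the affine braid group.

Several ideas below are borrowed. The description of the inverse of a braid
generator as a twist of that generator goes back to Riche and
Bezrukavnikov--Riche \cite{R08}, \cite[\S1.5]{BR12}. The two ways of writing
this twist appear in \cite[\S\S3.2--3.3]{OR17}, and the use of the last
coordinate of the framing vector to trivialize $\chi_n$ is from
\cite[\S3.4]{OR17}. The null-homotopies for the derivatives of a potential are
standard, and they are applied to stability conditions in \cite[\S12]{OR16}.
What we add is the comparison of the two words above, which reduces the theorem
to checking that one explicit map is a quasi-isomorphism.

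Section~\ref{sec:conv} recalls the construction of $\bbS_\beta$ and its formal
properties. Section~\ref{sec:JM} contains the proof.

\section{Convolution algebras}\label{sec:conv}

The definitions in this section are those of \cite{OR16}, in the form given in
\cite[\S\S1.3, 2, 3.2]{OR17}. All objects and morphisms are
$T_{sc}$-equivariant.

\subsection{Equivariant matrix factorizations}

Let $B^\ell$ act on an affine variety $Z$, let $F$ be an invariant function, and
put $\frh=\frn^\ell$. An equivariant matrix factorization of $F$ is a triple
$\calF=(M,D,\partial)$. Here $M$ is a free $\ZZ/2$-graded $\CC[Z]$-module,
possibly of infinite rank, with a compatible action of $B^\ell$, and $D$ is an
odd endomorphism with $D^2=F$. The correction $\partial$ is an endomorphism of
$\Lambda^\bullet\frh\otimes M$ that strictly lowers the exterior degree. Both
$D$ and $\partial$ are $\CC[Z]$-linear and $T^\ell$-invariant. They satisfy
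$(D+d_{ce}+\partial)^2=F$ on $U(\frh)\otimes\Lambda^\bullet\frh\otimes M$, where
$d_{ce}$ is the Chevalley--Eilenberg differential.

The derived $B^\ell$-invariants of $\calF$ are $\CE_\frh(\calF)^{T^\ell}$, where
\[
\CE_\frh(\calF)=\bigoplus_{p,q}
\Lambda^p\frh^*\otimes U(\frh)\otimes\Lambda^q\frh\otimes M .
\]
The differential is the sum of $D$, of $\partial$, and of Chevalley--Eilenberg
differentials. Every term other than $D$ strictly increases $p-q$.

\begin{lemma}\label{lem:mult}
Let $f\in\CC[Z]$ be $T_{sc}$-invariant and of weight $\lambda$, that is,
$f(bz)=\lambda(b)f(z)$ for $b\in B^\ell$.
\begin{enumerate}
\item Multiplication by $f$ is a morphism $\calF\to\calF\otimes\CC_\lambda$.
\item If $F=0$ and $f$ acts on the complex $(M,D)$ as a quasi-isomorphism, then
the induced map
$\CE_\frh(\calF)^{T^\ell}\to\CE_\frh(\calF\otimes\CC_\lambda)^{T^\ell}$
is a quasi-isomorphism.
\end{enumerate}
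\end{lemma}

\begin{proof}
The function $f$ commutes with $D$ and $\partial$ by linearity, and with the
Chevalley--Eilenberg differentials because it is $\frh$-invariant. This gives
(1). For (2), filter by $p-q$. The filtration is finite, and each graded piece
is the tensor product of $(M,D)$ with a vector space. So $f$ is a
quasi-isomorphism on $\CE_\frh$. Taking $T^\ell$-invariants is exact.
\end{proof}

\subsection{Convolution and closure}

The group $B^\ell$ acts on $\Xr_\ell=\frb\times G^{\ell-1}\times\frn$ by
\[
(X,g_{12},g_{23},\dots,Y)\mapsto
(\Ad_{b_1}X,\ b_1g_{12}b_2^{-1},\ b_2g_{23}b_3^{-1},\ \dots,\ \Ad_{b_\ell}Y).
\]
Let $\MF_n$ be the homotopy category of equivariant matrix factorizations of
$\Wr(X,g,Y)=\Tr(X\Ad_gY)$ on $\Xr_2$. Three maps $\Xr_3\to\Xr_2$ are given by
\begin{gather*}
\bar\pi_{12}=(X,\ g_{12},\ (\Ad_{g_{23}}Y)_{++}),\qquad
\bar\pi_{23}=((\Ad_{g_{12}}^{-1}X)_+,\ g_{23},\ Y),\\
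\bar\pi_{13}=(X,\ g_{12}g_{23},\ Y),
\end{gather*}
where the subscripts $+$ and $++$ denote the upper and the strictly upper
triangular part. For $\calF,\calG\in\MF_n$, the tensor product
$\bar\pi_{12}^*\calF\otimes\bar\pi_{23}^*\calG$ is equipped in
\cite[\S5.4]{OR16} with a correction that makes it a $B^3$-equivariant
factorization of $\bar\pi_{13}^*\Wr$. Call the result $\calF\otimes_B\calG$; the
formula for the correction will not matter. The convolution is obtained by
taking derived invariants for the middle copy of $B$:
\[
\calF\bst\calG=
\bar\pi_{13*}\bigl(\CE_{\frn^{(2)}}(\calF\otimes_B\calG)^{T^{(2)}}\bigr).
\]

The map $j:\Ht\to\Xr_2$, $(X,Y,v)\mapsto(X,1,Y)$, is equivariant for the
diagonal $B\subset B^2$, and $j^*\Wr=0$. The closure functor
$\bbL:\MF_n\to D^{per}_{T_{sc}}(\Hf)$ is $j^*$ followed by descent. Thus, for an
affine open $U\subset\Hf$ with preimage $\widetilde U\subset\Ht$, which is also
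affine,
\[
\Gamma(U,\bbL(\calF))=\CE_\frn\bigl(j^*\calF|_{\widetilde U}\bigr)^T.
\]

\subsection{Generators of the braid group}

For $\calF\in\MF_n$ and characters $\xi,\tau$ of $B$, let
$\calF\langle\xi,\tau\rangle$ be the tensor product of $\calF$ with the
character $(\xi,\tau)$ of $B^2$. The positive crossing $\Cr_+\in\MF_2$ is an
explicit Koszul factorization, whose form we do not need. The negative crossing
is defined as
\[
\Cr_-=\Cr_+\langle-\chi_1,\chi_2\rangle .
\]
On $n$ strands one sets $\Cr_\pm^{(k)}=\Ind_{k,k+1}(\Cr_\pm)$. The functor
$\Ind_{k,k+1}:\MF_2\to\MF_n$ places $GL_2$ in rows and columns $k,k+1$. It is
composed of external products with fixed objects, pull-backs from Levi subgroups
to parabolic subgroups, and push-forwards along closed embeddings.

\begin{theorem}[\cite{OR16}]\label{thm:def}
Convolution makes $\MF_n$ a monoidal category, and
$\sigma_k^{\pm1}\mapsto\Cr_\pm^{(k)}$ extends to a homomorphism
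$\beta\mapsto\Cr_\beta$ from $\Br_n$ to the monoid of isomorphism classes of its
objects.
\end{theorem}

By definition, $\bbS_\beta=\bbL(\Cr_\beta)$. Theorem~\ref{thm:def} is what makes
this a function of the braid, and it is the only theorem we quote.

\subsection{Twists}

A twist changes the torus weights of $M$. It changes neither the action of
$\frh$ nor any differential. The definitions therefore give
\begin{align}
\calF\langle\xi,\tau\rangle\bst\calG\langle\xi',\tau'\rangle
&\cong\bigl(\calF\bst\calG\langle\tau+\xi',0\rangle\bigr)
\langle\xi,\tau'\rangle,\label{eq:conv}\\
\bbL(\calF\langle\xi,\tau\rangle)
&\cong\bbL(\calF)\otimes\calL_{\xi+\tau}.\label{eq:cl}
\end{align}
Indeed, in \eqref{eq:conv} both $\tau$ and $\xi'$ are characters of the middle
copy of $B$, and in \eqref{eq:cl} the character $(\xi,\tau)$ restricts to
$\xi+\tau$ on the diagonal. For the same reason, each operation in
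$\Ind_{k,k+1}$ commutes with twisting. So this functor turns twists by
$\chi_1,\chi_2$ into twists by $\chi_k,\chi_{k+1}$.

\section{Geometric realization of the JM elements}\label{sec:JM}

The two propositions of this section use no relation in the braid group.

\subsection{Changing the crossings of one strand}

\begin{prop}\label{prop:cross}
For $1\le i<n$,
\[
\Cr_-^{(n-1)}\bst\cdots\bst\Cr_-^{(i)}\cong
\bigl(\Cr_+^{(n-1)}\bst\cdots\bst\Cr_+^{(i)}\bigr)\langle\chi_n,-\chi_i\rangle .
\]
\end{prop}

\begin{proof}
For two strands, $\det g$ is an invertible function on $\Xr_2$ of weight
$(\chi_1+\chi_2,-\chi_1-\chi_2)$. By Lemma~\ref{lem:mult}(1) it gives an
isomorphism $\Cr_-\cong\Cr_+\langle\chi_2,-\chi_1\rangle$. Hence
$\Cr_-^{(k)}\cong\Cr_+^{(k)}\langle\chi_{k+1},-\chi_k\rangle$, and the left side
of the proposition is
\[
\Cr_+^{(n-1)}\langle\chi_n,-\chi_{n-1}\rangle\bst
\Cr_+^{(n-2)}\langle\chi_{n-1},-\chi_{n-2}\rangle\bst\cdots\bst
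\Cr_+^{(i)}\langle\chi_{i+1},-\chi_i\rangle .
\]
Adjacent characters cancel by \eqref{eq:conv}.
\end{proof}

\subsection{The cyclic vector}

\begin{prop}\label{prop:vec}
For all $\calF,\calG\in\MF_n$,
\[
\bbL(\calF\bst\calG)\cong\bbL\bigl(\calF\bst\calG\langle\chi_n,0\rangle\bigr).
\]
\end{prop}

\begin{proof}
Pulling back a convolution along $j$ amounts to setting $g_{12}g_{23}=1$. So let
$\calK$ be the pull-back of $\calF\otimes_B\calG$ along
\[
\Ht\times G\to\Xr_3,\qquad (X,Y,v,g)\mapsto(X,g,g^{-1},Y).
\]
It has potential zero, and it is equivariant for the action
$(b,c)\cdot(X,Y,v,g)=(\Ad_bX,\Ad_bY,bv,bgc^{-1})$ of $B^2$. Over an affine open
$U\subset\Hf$, the two sides of the proposition are the derived $B^2$-invariants
of $\calK$ and of $\calK\otimes\CC_{(0,\chi_n)}$ on $\widetilde U\times G$.

Put
\[
X'=g^{-1}Xg,\qquad Y'=g^{-1}Yg,\qquad v'=g^{-1}v,
\]
and let $s$ be the last coordinate of $v'$. The element $(b,c)$ sends $v'$ to
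$cv'$, so $s$ has weight $(0,\chi_n)$. Multiplication by $s$ is therefore a
morphism from the left side to the right side, defined on all of $\Hf$. We show
that it is a quasi-isomorphism over each $U$. By Lemma~\ref{lem:mult}(2), it is
enough to show that $s$ is invertible up to homotopy on the complex $(M,D)$
underlying $\calK$ over the ring $R=\CC[\widetilde U\times G]$.

For any factorization of $\Wr$, write the differential as a matrix in a basis
and differentiate the identity $D^2=\Wr$. This shows that each partial
derivative $\partial_z\Wr$ is null-homotopic, with homotopy $\partial_zD$. For
$m<n$, the derivatives in the entries $Y_{mn}$ and $X_{mn}$ are
\[
\frac{\partial\Wr}{\partial Y_{mn}}=(\Ad_g^{-1}X)_{nm},\qquad
\frac{\partial\Wr}{\partial X_{mn}}=(\Ad_gY)_{nm}.
\]
Apply the first formula to $\calF$ and pull back by $\bar\pi_{12}$. Apply the
second to $\calG$ and pull back by $\bar\pi_{23}$. At $g_{12}=g$,
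$g_{23}=g^{-1}$ the two functions become $X'_{nm}$ and $Y'_{nm}$. A homotopy on
one tensor factor anticommutes with the differential of the other. Hence every
element of the ideal
\[
I=(X'_{nm},\,Y'_{nm}\mid m<n)\subset R
\]
is null-homotopic on $(M,D)$.

At a common zero of $I$ and $s$, the hyperplane $\{w\in V\mid w_n=0\}$ would
contain $v'$ and be preserved by $X'$ and $Y'$. This is impossible, since
$\CC\langle X',Y'\rangle v'=V$. By the Nullstellensatz there is $a\in R$ with
$as\equiv1 \pmod I$. Multiplication by $a$ is a homotopy inverse of $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $i<n$, and put $\alpha=\sigma_i\cdots\sigma_{n-1}$ and
$\gamma=\sigma_{n-1}\cdots\sigma_i$. Then $\delta_i=\alpha\gamma$, while
$\alpha^{-1}=\sigma_{n-1}^{-1}\cdots\sigma_i^{-1}$. Writing
$\beta=(\beta\alpha)\alpha^{-1}$, we obtain
\begin{align*}
\bbS_\beta
&\cong\bbL\bigl(\Cr_{\beta\alpha}\bst
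\Cr_\gamma\langle\chi_n,-\chi_i\rangle\bigr)
&&\text{by Proposition~\ref{prop:cross}}\\
&\cong\bbL\bigl(\Cr_{\beta\alpha}\bst
\Cr_\gamma\langle\chi_n,0\rangle\bigr)\otimes\calL_i^{-1}
&&\text{by \eqref{eq:conv} and \eqref{eq:cl}}\\
&\cong\bbL\bigl(\Cr_{\beta\alpha}\bst\Cr_\gamma\bigr)\otimes\calL_i^{-1}
&&\text{by Proposition~\ref{prop:vec}.}
\end{align*}
Thus $\bbS_{\beta\delta_i}\cong\bbS_\beta\otimes\calL_i$ for every $\beta$. The
same holds for $i=n$: the last coordinate of a cyclic vector for upper
triangular matrices is non-zero, so it trivializes $\calL_n$.

Replacing $\beta$ by $\beta\delta_i^{-1}$ gives
$\bbS_{\beta\delta_i^{-1}}\cong\bbS_\beta\otimes\calL_i^{-1}$. Applying these
isomorphisms to one factor of $\delta$ at a time, we get
$\bbS_{\beta\cdot\delta}\cong\bbS_\beta\otimes\calL_\delta$. The second
statement follows by tensoring with $\Lambda^k\calB$ and taking
hypercohomology. \qed

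\end{document}
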